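\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\phi{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\begin{document}

\title[Losev-Manin moduli spaces for arbitrary root systems]
{Losev-Manin moduli spaces\\ for arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toric variety $X(R)$ of the fan of Weyl chambers of a root system $R$ is a fine moduli space of pointed chains of projective lines if $R$ is of type $A$, by Losev and Manin, or of type $B$ or $C$, by Batyrev and Blume. We prove this for every root system, over the integers, by allowing marked points at the nodes. In type $D_n$ the curves are $2n$-pointed chains with involution, with at most one pair of marked points at the central node. We show that in the types $D$, $E$, $F$ the marked points cannot all be kept away from the nodes and poles. For every irreducible root system we find the least number of marked points in a family equivariant under the Weyl group.
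\end{abstract}

\maketitle

\section*{Introduction}

The Weyl chambers of a root system $R$ form the fan of a smooth projective toric variety $X(R)$. Losev and Manin \cite{LM00} identified $X(A_n)$ with the moduli space $\overline L_{n+1}$ of stable $(n+1)$-pointed chains of projective lines, and asked for analogues for the other classical root systems. Batyrev and Blume \cite[Thm.\ 4.1 and 6.15]{BB11b} proved that $X(B_n)$ and $X(C_n)$ are fine moduli spaces of pointed chains with an involution. In type $D$ they found that the natural candidate $X(D_{n+1})\to X(D_n)$ for a universal curve has two-dimensional fibres, and this case was left without a moduli problem.

Later work has used other objects. Martens and Thaddeus \cite{MT16} describe every toric orbifold, so in particular $X(R)$, as a moduli stack of framed equivariant principal bundles on chains. Alexeev and Thompson \cite{AT21} treat the types $D$ and $E$ by means of complex surface pairs; the normalisations of their moduli spaces are Weyl group quotients of toric varieties for coarsenings of the fan of Weyl chambers. Clader, Damiolini, Huang, Li and Ramadas \cite{CDHLR23} keep pointed curves but pass from involutions to cyclic actions, which leads to non-toric spaces. We are not aware of an earlier description of $X(R)$ as a moduli space of pointed curves for an irreducible $R$ outside the types $A$, $B$, $C$.

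In this paper we give such a description for all root systems (theorem \ref{thm:main}). The marked points are indexed by a suitable set of weights $\Lambda$ and may lie at nodes. Two conditions are imposed. The first is a numerical stability condition. The second says that for each root $\alpha$ a single, possibly degenerate, translation of the chain relates all pairs of marked points whose labels differ by $\alpha$. We show that $X(R)$ represents the functor of these curves over $\Z$. The Weyl group acts by relabelling the marked points, and the torus orbits are the strata of curves of fixed combinatorial type. The proof is the same for all types. For the standard weights of $A_n$, $B_n$, $C_n$ it gives back the theorems of Losev-Manin and Batyrev-Blume.

In type $D$ the second condition amounts to the existence of an involution. Thus $X(D_n)$ is a fine moduli space of $2n$-pointed chains with involution, in which one conjugate pair may lie at the central node (theorem \ref{thm:D}). This settles the remaining classical case of the question of Losev and Manin. The variety $X(D_{n+1})$ is the blow-up of the universal curve along its singular locus, which accounts for the two-dimensional fibres of \cite{BB11b}. For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ we obtain chains with $6$, $24$, $27$, $127$, $241$ marked points.

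The result is sharp in two respects. First, for irreducible $R$ the variety $X(R)$ parametrises generically irreducible chains whose marked points avoid the nodes and poles only if $R$ is of type $A$, $B$, $C$ or $G_2$ (theorem \ref{thm:free}). No symmetry of the family is assumed here. Second, our numbers of marked points are the smallest possible for a family which is equivariant under the Weyl group and degenerates only over the toric boundary (theorem \ref{thm:min}). In particular, the $56$ minuscule weights of $E_7$ do not suffice.

The method of embedding a chain into a product of projective lines by contractions is taken from \cite[Section 3]{BB11a}; the contractions go back to Knudsen \cite{Kn83}. Marked points at singular points occur in the compactifications of $M_{0,n}$ of Smyth \cite{Sm13} and of Giansiracusa, Jensen and Moon \cite{GJM13}, and our stability condition is of the same kind as theirs.

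\medskip

{\bf Outline of the paper.} Section \ref{sec:chains} introduces stability and translations for pointed chains, and section \ref{sec:weights} states the moduli problem. We construct the universal curve in section \ref{sec:univ} and prove the main theorem in section \ref{sec:moduli}. Sections \ref{sec:classical} and \ref{sec:exc} make it explicit for the classical and the exceptional root systems. The two sharpness results are proved in sections \ref{sec:free} and \ref{sec:min}.

\section{Pointed chains of projective lines and translations}
\label{sec:chains}

\begin{defi}
A {\sl chain} of length $m$ over an algebraically closed field is a nodal curve $C=C_1\cup\ldots\cup C_m$ with $C_i\cong\P^1$, whose nodes are one point $C_i\cap C_{i+1}$ for each $i<m$, together with distinct smooth points $s_-\in C_1$, $s_+\in C_m$, the {\sl poles}. A point is {\sl free} if it is neither a node nor a pole. The poles, the nodes and the free parts of the components divide $C$ into $2m+1$ pieces. We number them $0,\ldots,2m$ from $s_+$ to $s_-$. The {\sl level} $\ell(p)$ of a point $p$ is the number of its piece, so $p$ is free if and only if $\ell(p)$ is odd.

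A chain over a scheme $Y$ is a flat proper morphism $\pi\colon C\to Y$ of finite presentation with sections $s_-,s_+$ whose geometric fibres are chains. A section is free if it is free in all geometric fibres; this is an open condition on $Y$. An {\sl $N$-pointed chain} is a chain with $N$ further labelled sections, which are arbitrary.
\end{defi}

\begin{defi}
Let $J\subseteq\{1,\ldots,N\}$. Consider an $N$-pointed chain of length $m$ over an algebraically closed field, and let $\ell_1\geq\ldots\geq\ell_N$ be the levels of its marked points in decreasing order. The chain is {\sl $J$-stable} if
\[\{\ell_r\:|\:r\in J\}=\{1,3,\ldots,2m-1\}.\]
A pointed chain over a scheme is $J$-stable if its geometric fibres are.
\end{defi}

In words: counting from $s_-$, the $r$-th marked point is free for all $r\in J$, and each component contains one of these points. For $J=\{1,\ldots,N\}$ this is the stability condition of Losev and Manin. If $1,N\in J$, no marked point is a pole.

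We write a morphism $y\colon Y\to\P^1$ locally as $(y':y'')$, with $0=(0:1)$ and $\infty=(1:0)$, and put $y^{-1}=(y'':y')$ and $y^k=(y'^{\,k}:y''^{\,k})$ for $k\geq1$. We call $y$ {\sl regular} if it avoids $\infty$. For three such morphisms the notation $y\doteq tz$ stands for the equation $y't''z''=y''t'z'$. We have
\begin{equation}\label{eq:forms}
y\doteq tz\quad\Longleftrightarrow\quad z\doteq t^{-1}y
\quad\Longleftrightarrow\quad z^{-1}\doteq ty^{-1}.
\end{equation}
If $t$ and $z$ are regular, then $y\doteq tz$ says that $y$ is the regular function $tz$.

\begin{con}\label{con:ratio} (Ratios; cf.\ \cite[3.3]{BB11a}.)
Let $s$ be a free section of a chain $\pi\colon C\to Y$. The line bundle $\O_C(s-s_--s_+)$ has no cohomology on the fibres, so all its direct images vanish. Hence evaluation at $(s_-,s_+)$ is an isomorphism $\pi_*\O_C(s)\to\O_Y^2$, compatible with base change. Let $a_s,b_s$ be the sections with values $(0,1)$ and $(-1,0)$. Then $a_s-b_s$ is the canonical section, which vanishes along $s$. On a geometric fibre $a_s=\frac z{z-1}$ and $b_s=\frac1{z-1}$, where $z$ is a coordinate on the component of $s$, extended by $0$ towards $s_-$ and by $\infty$ towards $s_+$. So we obtain a morphism
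\[\phi_s=(a_s:b_s)\colon C\to\P^1\]
which maps $s_-,s,s_+$ to $0,1,\infty$. Exchanging the poles replaces $\phi_s$ by $\phi_s^{-1}$.

For any section $p$ we define the {\sl ratio} $p/s=\phi_s\circ p\colon Y\to\P^1$. In a geometric fibre $p/s=0$ if $\ell(p)>\ell(s)$, and $p/s=\infty$ if $\ell(p)<\ell(s)$; otherwise $p/s$ is invertible.
\end{con}

\begin{rem}\label{rem:type}
The {\sl combinatorial type} of a pointed chain over an algebraically closed field consists of its length and the level of each marked point. The chain is determined up to isomorphism by this type and the ratios of free marked points of equal level. In a family over an irreducible variety the type is constant on a dense open subset.
\end{rem}

\begin{lemma}
For free sections $s,\tilde s$ we have on $C$ the equation
\begin{equation}\label{eq:cocycle}
\phi_{\tilde s}\doteq(s/\tilde s)\,\phi_s.
\end{equation}
\end{lemma}
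\begin{proof}
Write locally $s/\tilde s=(t':t'')$. The section $t''a_{\tilde s}b_s-t'b_{\tilde s}a_s$ of $\O_C(s+\tilde s)$ vanishes along the disjoint divisors $s_-$, $s_+$ and $s$. So it comes from $\pi_*\O_C(\tilde s-s_--s_+)=0$.
\end{proof}

\begin{defi}
Let $p,q$ be sections of a chain over $Y$ and let $t\colon Y\to\P^1$. We say that $p$ is a {\sl translate of $q$ by $t$}, and write $p=t\cdot q$, if
\[p/s\doteq t\,(q/s)\]
for every base change $Y'\to Y$ and every free section $s$ over $Y'$.
\end{defi}

For invertible $t$ this means that $p$ is obtained from $q$ by multiplying with $t$ on each component. Where $t$ is $0$ or $\infty$ it is a relation which need not determine $p$.

\begin{lemma}\label{le:transl}
{\rm(a)} If $q$ is free, then $p=t\cdot q$ if and only if $t=p/q$.

{\rm(b)} The relation $p=t\cdot q$ is equivalent to $q=t^{-1}\cdot p$, and also to the relation $q=t\cdot p$ on the chain with exchanged poles.

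{\rm(c)} If $p=t\cdot q$ with $t$ regular, then $\ell(p)\geq\ell(q)$ in all geometric fibres.
\end{lemma}
\begin{proof}
In (a) one implication follows by taking $s=q$, the other from (\ref{eq:cocycle}). Part (b) is (\ref{eq:forms}). For (c) assume $\ell(p)<\ell(q)$ and choose a free point $s$ with $\ell(p)\leq\ell(s)\leq\ell(q)$. Then $p/s\neq0$ and $q/s\neq\infty$. From $p/s=t\,(q/s)$ we see that both ratios are invertible, so $\ell(p)=\ell(s)=\ell(q)$, a contradiction.
\end{proof}

Given $\tau_1,\ldots,\tau_{m-1}\in\O_Y(Y)$, put $\tau_{ij}=\tau_i\cdots\tau_{j-1}$ for $i\leq j$. Let $z_1,\ldots,z_m$ be the projections of $(\P^1)^m_Y$ to $\P^1$, and define
\[C(\tau)=\{z_j\doteq\tau_{ij}z_i\ \text{ for all }i<j\}\subseteq(\P^1)^m_Y.\]

\begin{prop}\label{prop:emb}
{\rm(a)} $C(\tau)$ is a chain with poles $s_-=(0,\ldots,0)$, $s_+=(\infty,\ldots,\infty)$. The equation $z_i=1$ defines a free section $c_i$ with $\phi_{c_i}=z_i$, and every component of every geometric fibre meets some $c_i$. To verify a relation $p=t\cdot q$ it suffices to take $s=c_1,\ldots,c_m$.

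{\rm(b)} Let $C$ be a chain over $Y$ with free sections $c_1,\ldots,c_m$ such that every component of every geometric fibre meets one of them and the ratios $\tau_i=c_i/c_{i+1}$ are regular. Then $(\phi_{c_1},\ldots,\phi_{c_m})$ defines an isomorphism $C\to C(\tau)$.
\end{prop}
\begin{proof}
(a) At a point of $C(\tau)$ with $z_j=\infty$ we have $z_i=\infty$ for all $i<j$. So $C(\tau)$ is covered by the open sets
\[V_i=\{z_1,\ldots,z_i\neq0,\ z_{i+1},\ldots,z_m\neq\infty\},\qquad 0\leq i\leq m.\]
On $V_i$ put $\xi=z_i^{-1}$ and $\eta=z_{i+1}$. The equations reduce to $z_h^{-1}=\tau_{hi}\xi$ for $h\leq i$, to $z_j=\tau_{i+1,j}\eta$ for $j>i$, and to $\xi\eta=\tau_i$. Thus $V_0$ and $V_m$ are affine lines with coordinates $\eta$ and $\xi$ respectively, and
\begin{equation}\label{eq:chart}
V_i=\Spec_Y\O_Y[\xi,\eta]/(\xi\eta-\tau_i)\qquad(0<i<m).
\end{equation}
Hence $C(\tau)$ is flat with nodal fibres. A geometric fibre has one component for each maximal interval $[i,j]$ with $\tau_{ij}\neq0$. On it $z_i,\ldots,z_j$ are proportional coordinates, the earlier $z_h$ are $\infty$ and the later ones are $0$. So the fibre is a chain. The equation $z_i=1$ determines all $z_h$ and cuts out a free section $c_i$. Therefore $z_i^*\O(1)\cong\O(c_i)$, and comparing values at the poles gives $\phi_{c_i}=z_i$. Finally, for any free section $s$ some ratio $s/c_i$ is locally invertible, and then $\phi_s$ and $z_i$ differ by a unit factor by (\ref{eq:cocycle}).

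(b) By (\ref{eq:cocycle}) we have $c_i/c_j=\tau_{ij}$, and the morphism factors through $C(\tau)$. In a geometric fibre the levels of $c_1,\ldots,c_m$ decrease weakly, and $c_i,c_{i+1}$ lie on one component exactly if $\tau_i\neq0$. So the components are mapped isomorphically and in order onto those described in (a). The morphism is thus an isomorphism on fibres. Both schemes are flat and of finite presentation over $Y$, so it is an isomorphism \cite[(17.9.5)]{EGA}.
\end{proof}

\section{Toric varieties $X(R)$ and sets of weights}
\label{sec:weights}

Let $R\neq\emptyset$ be a reduced crystallographic root system spanning a Euclidean space $E$, with root lattice $M(R)$ and Weyl group $W$. The reflection in a root $\alpha$ is denoted by $r_\alpha$. For a set of simple roots $S$ let $\langle S\rangle$ be the monoid it generates. The toric scheme $X(R)$ over $\Z$ has the dense torus $T=\Spec\Z[x^u:u\in M(R)]$ and is covered by the affine spaces $U_S=\Spec\Z[x^\alpha:\alpha\in S]$, see \cite[1.1]{BB11a}. For $u\in\pm\langle S\rangle$ the character $x^u$ is a morphism $U_S\to\P^1$. In particular each root $\alpha$ gives a morphism $x^\alpha\colon X(R)\to\P^1$, and $U_S$ is the locus where the $x^\alpha$ with $\alpha\in S$ are regular.

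\begin{defi}
A {\sl set of weights} is a finite $W$-stable set $\Lambda\subset E$ whose differences lie in $M(R)$. A set of simple roots $S$ defines the partial order $\leq_S$ on $\Lambda$ generated by the {\sl steps} $\lambda<\lambda+k\alpha$, where $\alpha\in S$, $k\in\Z_{>0}$ and both elements are in $\Lambda$.

An element $\kappa\in\Lambda$ is a {\sl pivot} for $S$ if it is comparable with all elements of $\Lambda$. Its {\sl position} is the number of $\lambda\in\Lambda$ with $\lambda\geq_S\kappa$. We write $J(\Lambda)$ for the set of positions of the pivots. The set $\Lambda$ is {\sl admissible} if for every $\alpha\in S$ there is a pivot $\kappa$ such that $\kappa+\alpha$ or $\kappa-\alpha$ lies in $\Lambda$.
\end{defi}

Neither $J(\Lambda)$ nor admissibility depends on $S$, because $W$ permutes the sets of simple roots transitively. The {\sl height} of a vector is the sum of its coefficients in the basis $S$. We write $\Lambda(\omega)$ for the set of weights, without multiplicities, of the irreducible representation with highest weight $\omega$ of the complex semisimple Lie algebra with root system $R$.

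\begin{lemma}\label{le:pivot}
Let $\Lambda$ be of the form $\Lambda(\omega)$, or the set of short roots of an irreducible root system. Then $\kappa\in\Lambda$ is a pivot if and only if no other element of $\Lambda$ has the same height.
\end{lemma}
\begin{proof}
Distinct elements of equal height are incomparable. In $\Lambda(\omega)$ every weight except the highest can be raised by a simple root, and every weight except the lowest can be lowered by one. So from any weight a monotone sequence of steps leads to the height of $\kappa$, and it ends at $\kappa$ if there is no other weight of this height. For short roots we raise and lower by simple reflections. These steps change the height by $1$, except for the steps $-\alpha<\alpha$, which skip the unoccupied height $0$.
\end{proof}

\begin{ex}\label{ex:rho}
Every root system, reducible or not, has an admissible set of weights. Let $\rho$ be half the sum of the positive roots. It is a pivot of $\Lambda(\rho)$, and $\rho-\alpha=r_\alpha(\rho)\in\Lambda(\rho)$ for all $\alpha\in S$. Much smaller sets are given in sections \ref{sec:classical} and \ref{sec:exc}. All these sets satisfy $1,|\Lambda|\in J(\Lambda)$.
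\end{ex}

\begin{defi}\label{def:curve}
Let $\Lambda$ be an admissible set of weights. A {\sl $\Lambda$-curve} over a scheme $Y$ is a $J(\Lambda)$-stable pointed chain $(C\to Y,s_-,s_+,(s_\lambda)_{\lambda\in\Lambda})$ with the following property.
\begin{enumerate}
\item[(T)] For each root $\alpha$ there exists, Zariski locally on $Y$, a morphism $t_\alpha\colon Y\to\P^1$ such that $s_{\lambda+k\alpha}=t_\alpha^k\cdot s_\lambda$ whenever $\lambda,\lambda+k\alpha\in\Lambda$ and $k\in\Z_{>0}$.
\end{enumerate}
An isomorphism of $\Lambda$-curves is an isomorphism over $Y$ respecting all sections. The {\sl moduli functor of $\Lambda$-curves} sends $Y$ to the set of isomorphism classes of $\Lambda$-curves over $Y$.
\end{defi}

The $t_\alpha$ are not part of the data, and no relations between them are required.

\section{The universal curve}
\label{sec:univ}

In this section and the next, $\Lambda$ is an admissible set of weights.

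\begin{defi}
A chain with sections $(s_\lambda)_{\lambda\in\Lambda}$ is {\sl adapted} to a set of simple roots $S$ if for every pivot $\kappa$ for $S$ the section $s_\kappa$ is free, $s_\lambda/s_\kappa$ is regular for $\lambda\geq_S\kappa$, and $(s_\lambda/s_\kappa)^{-1}$ is regular for $\lambda\leq_S\kappa$.
\end{defi}

This can be tested on geometric fibres and is an open condition on the base.

\begin{lemma}\label{le:adapted}
Consider a chain with points $(s_\lambda)_{\lambda\in\Lambda}$ over an algebraically closed field.

{\rm(a)} If it is adapted to $S$, then it is $J(\Lambda)$-stable if and only if each component contains $s_\kappa$ for some pivot $\kappa$.

{\rm(b)} If it is $J(\Lambda)$-stable and $\lambda\mapsto\ell(s_\lambda)$ is weakly increasing for $\leq_S$, then it is adapted to $S$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the pivot in position $r$. In both cases $\ell(s_\lambda)\geq\ell(s_\kappa)$ for the $r$ weights $\lambda\geq_S\kappa$, and $\ell(s_\lambda)\leq\ell(s_\kappa)$ for the $|\Lambda|-r+1$ weights $\lambda\leq_S\kappa$. Hence $\ell(s_\kappa)=\ell_r$, which gives both statements.
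\end{proof}

\begin{con}\label{con:CS} (The curve over a chart.)
Let $\kappa_1>_S\ldots>_S\kappa_m$ be the pivots for $S$. Over $U_S$ we define
\[C_S=C(x^{\kappa_1-\kappa_2},\ldots,x^{\kappa_{m-1}-\kappa_m}),\qquad
s_\lambda=(x^{\lambda-\kappa_1},\ldots,x^{\lambda-\kappa_m}).\]
Each $s_\lambda$ is a morphism $U_S\to(\P^1)^m$, because $\lambda-\kappa_i\in\pm\langle S\rangle$ for a pivot $\kappa_i$. It satisfies the equations of $C_S$ over $T$, hence over the integral scheme $U_S$. In the same way $x^{\lambda+k\alpha-\kappa_i}\doteq(x^\alpha)^k\,x^{\lambda-\kappa_i}$ on $U_S$. By proposition \ref{prop:emb}(a), condition (T) holds with $t_\alpha=x^\alpha$ for all $\alpha\in R$.

We have $s_{\kappa_i}=c_i$ and $s_\lambda/s_{\kappa_i}=x^{\lambda-\kappa_i}$. So $C_S$ is adapted to $S$, and it is a $\Lambda$-curve by lemma \ref{le:adapted}(a).
\end{con}

\begin{prop}\label{prop:local}
Let $C$ be a $\Lambda$-curve over $Y$, with local choices of $t_\alpha$ as in {\rm(T)}.

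{\rm(a)} $C$ is adapted to $S$ if and only if $t_\alpha$ is regular for all $\alpha\in S$. In this case these $t_\alpha$ are uniquely determined, hence defined on all of $Y$.

{\rm(b)} If $C$ is adapted to $S$, there is a unique morphism $g\colon Y\to U_S$ with $C\cong g^*C_S$, namely the one with $g^*x^\alpha=t_\alpha$ for $\alpha\in S$. The isomorphism is unique.
\end{prop}
\begin{proof}
(a) If these $t_\alpha$ are regular, lemmas \ref{le:transl}(c) and \ref{le:adapted}(b) show that $C$ is adapted to $S$. Conversely let $C$ be adapted and $\alpha\in S$. By admissibility there is a pivot $\kappa$ with $\kappa+\alpha\in\Lambda$ or $\kappa-\alpha\in\Lambda$. Lemma \ref{le:transl} gives $t_\alpha=s_{\kappa+\alpha}/s_\kappa$ in the first case and $t_\alpha=(s_{\kappa-\alpha}/s_\kappa)^{-1}$ in the second. Both are regular.

(b) By (a) the stated $g$ is the only candidate. We claim that
\begin{equation}\label{eq:ratios}
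s_\lambda/s_\kappa=x^{\lambda-\kappa}\circ g\qquad\text{for all $\lambda\in\Lambda$ and all pivots $\kappa$.}
\end{equation}
This is clear for $\lambda=\kappa$. For a step $\mu<\mu+k\alpha$, condition (T) and (\ref{eq:forms}) give
\[s_{\mu+k\alpha}/s_\kappa\doteq t_\alpha^k\,(s_\mu/s_\kappa),\qquad
(s_\mu/s_\kappa)^{-1}\doteq t_\alpha^k\,(s_{\mu+k\alpha}/s_\kappa)^{-1}.\]
For $\lambda>_S\kappa$ we apply the first equation along steps from $\kappa$ up to $\lambda$. For $\lambda<_S\kappa$ we apply the second along steps from $\kappa$ down to $\lambda$. Each time both factors on the right are regular, so they determine the left side. This proves (\ref{eq:ratios}).

By lemma \ref{le:adapted}(a), proposition \ref{prop:emb}(b) applies to $c_i=s_{\kappa_i}$. By (\ref{eq:ratios}) it yields an isomorphism $C\to g^*C_S$ respecting the marked sections. An automorphism of $C$ commutes with the $\phi_{c_i}$, which embed $C$, so it is the identity.
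\end{proof}

Apply the proposition to $C_S$ and a second set of simple roots $S'$. Since we may take $t_\alpha=x^\alpha$, the curve $C_S$ is adapted to $S'$ exactly over $U_S\cap U_{S'}$, and there it is uniquely isomorphic to $C_{S'}$. By uniqueness these isomorphisms satisfy the cocycle condition.

\begin{defi}
The {\sl universal $\Lambda$-curve} $\mathcal C_\Lambda\to X(R)$ is obtained by gluing the curves $C_S$. It is adapted to $S$ exactly over $U_S$.
\end{defi}

\section{Moduli space of $\Lambda$-curves}
\label{sec:moduli}

It remains to find a Weyl chamber for each curve. We take one containing the sum of the weights, each multiplied by the level of its marked point.

\begin{lemma}\label{le:chamber}
Every $\Lambda$-curve over an algebraically closed field is adapted to some set of simple roots.
\end{lemma}
\begin{proof}
Put $v=\sum_{\lambda\in\Lambda}\ell(s_\lambda)\lambda\in E$ and choose $S$ such that $(v,\alpha)\geq0$ for all $\alpha\in S$. By lemma \ref{le:adapted}(b) it suffices to show, for $\alpha\in S$, that the level increases weakly in the direction of $\alpha$ on each set $\Lambda\cap(\lambda+\Z\alpha)$.

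If $t_\alpha\neq\infty$, this is lemma \ref{le:transl}(c). If $t_\alpha=\infty$, then $t_\alpha^{-1}$ is regular and the level decreases weakly on each of these sets. In this case no term of the sum
\[0\leq(v,\alpha)=\sum_{(\lambda,\alpha)>0}\big(\ell(s_\lambda)-\ell(s_{r_\alpha\lambda})\big)(\lambda,\alpha)\]
is positive, so all terms vanish. The two ends of $\Lambda\cap(\lambda+\Z\alpha)$ are exchanged by $r_\alpha$ and therefore have the same level. Being monotone, the level is constant on this set.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be any root system. Admissible sets of weights exist, and for each such set $\Lambda$ the toric scheme $X(R)$ over $\Z$ is a fine moduli space of $\Lambda$-curves, with universal family $\mathcal C_\Lambda\to X(R)$. A $\Lambda$-curve has no automorphism other than the identity.
\end{thm}
\begin{proof}
Existence is example \ref{ex:rho}. Let $C$ be a $\Lambda$-curve over $Y$ and let $Y_S\subseteq Y$ be the open set over which it is adapted to $S$. These sets cover $Y$ by lemma \ref{le:chamber}. Proposition \ref{prop:local} gives unique morphisms $g_S\colon Y_S\to U_S$ and unique isomorphisms $C|_{Y_S}\cong g_S^*\mathcal C_\Lambda$.

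As $\mathcal C_\Lambda$ is adapted to $S'$ only over $U_{S'}$, the morphism $g_S$ maps $Y_S\cap Y_{S'}$ into $U_{S'}$. By uniqueness it agrees there with $g_{S'}$, and so do the isomorphisms. They glue to a morphism $g\colon Y\to X(R)$ and a unique isomorphism $C\cong g^*\mathcal C_\Lambda$. Any morphism along which $\mathcal C_\Lambda$ pulls back to $C$ maps $Y_S$ into $U_S$, so it equals $g$.
\end{proof}

\begin{prop}\label{prop:strata}
The action of $W$ on $X(R)$ is given by relabelling the marked points. Two geometric fibres of $\mathcal C_\Lambda$ have the same combinatorial type if and only if they lie over the same torus orbit. In particular $T$ parametrises the irreducible curves with free marked points.
\end{prop}
\begin{proof}
For $w\in W$ the sections $(s_{w\lambda})_{\lambda}$ make $\mathcal C_\Lambda$ into another $\Lambda$-curve. On $T$ its classifying morphism is given by $x^u\mapsto x^{wu}$, so it is the corresponding automorphism of $X(R)$.

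Over $U_S$ the type depends only on which of the $x^{\lambda-\kappa_i}$ are $0$ or $\infty$, so it is constant on orbits. Conversely the type determines the sets $S$ to which a fibre is adapted, that is, the charts $U_S$ containing the point. These determine the orbit, since a cone of the fan is the intersection of the chambers containing it.
\end{proof}

\section{Root systems of type $A$, $B$, $C$ and $D$}
\label{sec:classical}

We use the usual coordinates $u_i$, as in \cite{BB11a,BB11b}. The simple roots are the $u_i-u_{i+1}$, together with $u_n$ for $B_n$, with $2u_n$ for $C_n$, and with $u_{n-1}+u_n$ for $D_n$, $n\geq2$. For $A_n$ the $u_i$ are projected to the span of the roots. The standard sets of weights are ordered as follows.
\[
\begin{array}{c|l|l}
R&\Lambda&J(\Lambda)\\\hline
A_n&u_1>\ldots>u_{n+1}&\{1,\ldots,n+1\}\\
B_n&u_1>\ldots>u_n>0>-u_n>\ldots>-u_1&\{1,\ldots,2n+1\}\\
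C_n&u_1>\ldots>u_n>-u_n>\ldots>-u_1&\{1,\ldots,2n\}\\
D_n&u_1>\ldots>u_{n-1}>\pm u_n>-u_{n-1}>\ldots>-u_1&\{1,\ldots,2n\}\setminus\{n,n+1\}
\end{array}
\]
In type $D$ the weights $u_n$ and $-u_n$ are incomparable. All four sets are admissible. In type $A$ each root is the difference of just one pair of weights, so (T) holds for every stable chain by lemma \ref{le:transl}(a). Here theorem \ref{thm:main} is the theorem of Losev and Manin.

\begin{prop}\label{prop:inv}
In the types $B$, $C$, $D$, a $J(\Lambda)$-stable chain over a scheme $Y$ satisfies {\rm(T)} if and only if it has an involution $I$ over $Y$ with $I(s_-)=s_+$ and $I(s_\lambda)=s_{-\lambda}$ for all $\lambda$. This involution is unique.
\end{prop}
\begin{proof}
Let $C$ satisfy (T). Exchange the poles and give $s_{-\lambda}$ the label $\lambda$. The new chain is stable because $J(\Lambda)$ is symmetric, and by lemma \ref{le:transl}(b) it satisfies (T) with the same $t_\alpha$. By proposition \ref{prop:local} the two $\Lambda$-curves have the same classifying morphism. So there is a unique isomorphism $I$ between them. Its square is an automorphism of $C$, hence the identity.

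Conversely let $I$ be given. By lemma \ref{le:transl}(b), the relation $s_\lambda=t\cdot s_\mu$ implies $s_{-\mu}=t\cdot s_{-\lambda}$. For a root $\alpha=\lambda-\mu$ with $\lambda=\pm u_i$, $\mu=\pm u_j$, $i\neq j$, these are the only two relations required by (T). In each fibre at most two marked points are not free, and conjugates of free points are free. So locally on $Y$ one of $s_\lambda,s_\mu$ is free, and $t$ exists by lemma \ref{le:transl}.

For the root $2u_i$ of $C_n$ take $t=s_{u_i}/s_{-u_i}$. For the root $u_i$ of $B_n$ take $t=s_{u_i}/s_0=s_0/s_{-u_i}$; then $s_{u_i}/s_{-u_i}=t^2$ by (\ref{eq:cocycle}). For the opposite roots take $t^{-1}$.
\end{proof}

Thus in the types $B$ and $C$ theorem \ref{thm:main} gives \cite[Thm.\ 4.1 and 6.15]{BB11b}. We turn to type $D$ and write $s_i^\pm$ for $s_{\pm u_i}$.

\begin{defi}\label{def:D}
Let $n\geq2$. A {\sl $D_n$-curve} over a scheme $Y$ is a chain with marked sections $s_1^\pm,\ldots,s_n^\pm$ and an involution $I$ over $Y$ with $I(s_-)=s_+$ and $I(s_i^+)=s_i^-$, whose geometric fibres satisfy the following conditions.
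\begin{enumerate}
\item[(i)] All marked points are free, except that in a chain of even length one pair $s_i^+,s_i^-$ may lie at the central node.
\item[(ii)] Every component contains a free marked point.
\item[(iii)] At least two of the pairs lie in the {\sl middle} of the chain, by which we mean the central component if the length is odd, and the union of the two components through the central node if it is even.
\end{enumerate}
\end{defi}

\begin{center}
\begin{picture}(120,30)(0,0)
\put(8,20){\line(2,-1){32}}\put(32,4){\line(2,1){32}}
\put(56,20){\line(2,-1){32}}\put(80,4){\line(2,1){32}}
\put(12,18){\circle{1.6}}\put(108,18){\circle{1.6}}
\put(24,12){\circle*{1.6}}\put(48,12){\circle*{1.6}}
\put(60,18){\circle*{1.6}}
\put(72,12){\circle*{1.6}}\put(96,12){\circle*{1.6}}
\put(13,21){\makebox(0,0)[b]{\small$s_-$}}
\put(107,21){\makebox(0,0)[b]{\small$s_+$}}
\put(22,10){\makebox(0,0)[t]{\small$s_1^+$}}
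\put(50,10){\makebox(0,0)[t]{\small$s_2^+$}}
\put(60,22){\makebox(0,0)[b]{\small$s_3^+=s_3^-$}}
\put(70,10){\makebox(0,0)[t]{\small$s_2^-$}}
\put(98,10){\makebox(0,0)[t]{\small$s_1^-$}}
\end{picture}

{\small The $D_3$-curve over a torus fixed point.}
\end{center}

\begin{thm}\label{thm:D}
For $n\geq2$ the toric scheme $X(D_n)$ over $\Z$ is a fine moduli space of $D_n$-curves.
\end{thm}
\begin{proof}
By theorem \ref{thm:main} and proposition \ref{prop:inv} we have to show that, in the presence of $I$, the conditions (i)--(iii) are equivalent to $J$-stability for $J=\{1,\ldots,2n\}\setminus\{n,n+1\}$. For a chain of length $m$ the involution gives $\ell_r+\ell_{2n+1-r}=2m$.

Assume $J$-stability. Then (ii) holds. Only $\ell_n$ and $\ell_{n+1}$ can be even. If they are, no odd number lies between them, so both equal $m$. The two points are then at the central node, and they form a pair since no other marked point is there. This is (i). By stability and symmetry the least odd number $\geq m$ equals $\ell_r$ for some $r\leq n-1$. So the points with levels $\ell_r,\ldots,\ell_{2n+1-r}$ lie in the middle, which gives (iii).

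Conversely, (i) implies that $\ell_r$ is odd for $r\in J$, and by (ii) every odd level occurs among $\ell_1,\ldots,\ell_{2n}$. If $\ell_n$ and $\ell_{n+1}$ are even, we are done. Otherwise all marked points are free, and (iii) gives $\ell_n=\ell_{n-1}$ and $\ell_{n+1}=\ell_{n+2}$. So again every odd level is of the form $\ell_r$ with $r\in J$.
\end{proof}

\begin{ex}\label{ex:conifold}
Let $S$ be the standard set of simple roots of $D_n$, and put $a=x^{u_{n-1}-u_n}$, $b=x^{u_{n-1}+u_n}$. The chart (\ref{eq:chart}) of $C_S$ between the pivots $u_{n-1}$ and $-u_{n-1}$ is
\[\xi\eta=ab,\qquad s_n^+=(a,b),\qquad s_n^-=(b,a),\qquad I(\xi,\eta)=(\eta,\xi).\]
The pair $s_n^\pm$ lies at the central node exactly where $a=b=0$. This is the locus of codimension $2$ over which $X(D_{n+1})\to X(D_n)$ has two-dimensional fibres \cite[Prop.\ 7.2]{BB11b}.
\end{ex}

\begin{prop}
The morphism $X(D_{n+1})\to X(D_n)$ induced by $D_n\subset D_{n+1}$ factors through the universal $D_n$-curve $\mathcal C$. The scheme $X(D_{n+1})$ is the blow-up of $\mathcal C$ along the locus, with its reduced structure, where $\mathcal C$ is not smooth over $\Z$.
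\end{prop}
\begin{proof}
Identify the free part of $\mathcal C|_T$ with the torus of $X(D_{n+1})$ by $\phi_{s_\lambda}=x^{u_{n+1}-\lambda}$. By symmetry it suffices to describe the blow-up over the standard chart $U_S$. There $\mathcal C$ has the $2n-1$ charts $V_0,\ldots,V_{2n-2}$.

The charts other than $V_{n-1}$ are affine spaces whose coordinates are characters. For $V_0$ and $V_{2n-2}$ the exponents are $S\cup\{u_{n+1}-u_1\}$ and $S\cup\{-u_{n+1}-u_1\}$. For the others they arise from $S$ by replacing a root $u_j-u_{j+1}$, $j\leq n-2$, by the two roots $u_j-\varepsilon u_{n+1}$ and $\varepsilon u_{n+1}-u_{j+1}$, where $\varepsilon=\pm1$. All these are sets of simple roots of $D_{n+1}$.

The chart $V_{n-1}$ is $\A^{n-2}\times\{\xi\eta=ab\}$ with $\xi=x^{u_{n-1}-u_{n+1}}$ and $\eta=x^{u_{n-1}+u_{n+1}}$, and the centre of the blow-up has the ideal $(a,b,\xi,\eta)$. In the chart of the blow-up where $a$ generates this ideal we have $\frac ba=\frac\xi a\cdot\frac\eta a$. So this chart is an affine space with the coordinates of $\A^{n-2}$ and $a,\frac\xi a,\frac\eta a$. Their exponents
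\[u_1-u_2,\ \ldots,\ u_{n-1}-u_n,\ u_n-u_{n+1},\ u_n+u_{n+1}\]
form a set of simple roots of $D_{n+1}$. The charts for $b,\xi,\eta$ are obtained from it by signed permutations of $u_n,u_{n+1}$.

Thus the blow-up is covered by $(2n+2)|W(D_n)|=|W(D_{n+1})|$ distinct charts $U_{S'}$ of $X(D_{n+1})$, that is, by all of them. Both schemes are integral and separated, so the charts are glued in the same way.
\end{proof}

\section{Root systems of type $E$, $F$ and $G$}
\label{sec:exc}

We number the simple roots $\alpha_i$ and the fundamental weights $\omega_i$ as in \cite{Bou}.

\begin{prop}\label{prop:exc}
The following sets of weights are admissible.
\[
\begin{array}{c|l|r|l}
R&\Lambda&|\Lambda|&J(\Lambda)\\\hline
G_2&\text{short roots}&6&\{1,\ldots,6\}\\
F_4&\text{short roots}&24&\{1,\ldots,4\}\cup\{21,\ldots,24\}\\
E_6&W\omega_1&27&\{1,\ldots,4\}\cup\{24,\ldots,27\}\\
E_7&R\cup\{0\}&127&\{1,\ldots,4\}\cup\{64\}\cup\{124,\ldots,127\}\\
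E_8&R\cup\{0\}&241&\{1,\ldots,6\}\cup\{121\}\cup\{236,\ldots,241\}
\end{array}
\]
\end{prop}
\begin{proof}
We apply lemma \ref{le:pivot}. For $G_2$ the short roots $\pm\alpha_1$, $\pm(\alpha_1+\alpha_2)$, $\pm(2\alpha_1+\alpha_2)$ have distinct heights, and both simple roots occur as differences.

For $F_4$ there are two short roots of each height $1,\ldots,4$ and one of each height $5,\ldots,8$. The four positive pivots are $\omega_4$ and the roots obtained from it by subtracting successively $\alpha_4,\alpha_3,\alpha_2$. The last of them can be lowered by $\alpha_1$.

For $E_6$ we have $W\omega_1=\Lambda(\omega_1)$, and the numbers of weights of successive heights are
\[1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1.\]
The first four pivots arise from $\omega_1$ by subtracting successively $\alpha_1,\alpha_3,\alpha_4$. The fourth can be lowered by $\alpha_2$ and by $\alpha_5$. The lowest weight $-\omega_6$ can be raised by $\alpha_6$.

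For $E_7$ and $E_8$ we have the weights of the adjoint representation, and the pivot $0$ shows admissibility. The positive roots which are alone at their height are those of heights $14,\ldots,17$ for $E_7$ and $24,\ldots,29$ for $E_8$. They arise from the highest root $\omega_1$ by subtracting successively $\alpha_1,\alpha_3,\alpha_4$, respectively from $\omega_8$ by subtracting successively $\alpha_8,\alpha_7,\alpha_6,\alpha_5,\alpha_4$.
\end{proof}

\begin{ex}
The weights $W\omega_1$ of $E_6$ correspond to the $27$ lines on a cubic surface, and the six pairs of weights with difference a given root form a double-six. So $X(E_6)$ parametrises chains marked by the $27$ lines with the following properties. The first four and the last four marked points are free, each component contains one of them, and for each of the $36$ double-sixes one translation relates the six pairs of corresponding points.
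\end{ex}

\begin{rem}
For $E_7$ and $E_8$ the section $s_0$ is free everywhere and $s_\alpha/s_0=x^\alpha$. In these two cases the moduli problem is therefore close to the description of the functor of $X(R)$ by the morphisms $x^\alpha$ in \cite[1.3]{BB11a}. Theorem \ref{thm:min} shows that no smaller set of weights can be used.
\end{rem}

\section{Chains with free marked points}
\label{sec:free}

In this section we work over an algebraically closed field $K$. We count $D_3$ as $A_3$.

\begin{lemma}\label{le:directions}
Let $R$ be of type $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$. There is no finite set $\Lambda\subset E$ such that the lines spanned by its nonzero differences are exactly the lines spanned by the roots.
\end{lemma}
\begin{proof}
Assume that $\Lambda$ exists. In the types $D$ and $E$ distinct root lines meet at $60^\circ$ or $90^\circ$, so every nondegenerate triangle in $\Lambda$ is equilateral. No three points are collinear, since a fourth point off their line would force their three distances to be equal. So $\Lambda$ is the vertex set of a regular simplex. In rank $n$ it gives at most $\binom{n+1}2$ lines, which is less than the number of positive roots.

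The roots of $F_4$ are $\pm u_i$, $\pm u_i\pm u_j$ and $\frac12(\pm u_1\pm u_2\pm u_3\pm u_4)$. Root lines meet at $45^\circ$, $60^\circ$ or $90^\circ$, so every nondegenerate triangle in $\Lambda$ is equilateral or right isosceles. The similarity $(y_i)\mapsto(y_1+y_2,y_1-y_2,y_3+y_4,y_3-y_4)$ exchanges the lines of long and of short roots. Using it, the Weyl group, translations and scalings, we may assume that $u_4,-u_4$ are two points of $\Lambda$ at maximal distance.

A point $e\in\Lambda$ outside $\R u_4$ forms with $\pm u_4$ a triangle in which these two span a longest side. Hence $e\in u_4^\perp$. A third point of $\Lambda$ on $\R u_4$ lies between $\pm u_4$. It divides this triangle into two, neither of which is obtuse, so it equals $0$. Thus $\Lambda\setminus\{\pm u_4\}\subset u_4^\perp$.

It follows that a line $\R(u_4+c)$ with $0\neq c\in u_4^\perp$ occurs only if $c$ or $-c$ lies in $\Lambda$. After changing signs of coordinates we therefore have $u_1,u_2\in\Lambda$. Also $c$ or $-c$ lies in $\Lambda$ for $c=u_1-u_2+u_3$. But neither $c-u_2$ nor $-c-u_1$ is proportional to a root.
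\end{proof}

\begin{thm}\label{thm:free}
For an irreducible root system $R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is of type $A$, $B$, $C$ or $G_2$.
\item[(ii)] For some $N$ there is a closed embedding $X(R)\to\overline L_N$ whose image meets the locus of irreducible curves.
\item[(iii)] There is a pointed chain over $X(R)$ with free marked sections and irreducible generic fibre, in which each isomorphism class occurs over only finitely many closed points.
\end{enumerate}
\end{thm}
\begin{proof}
In the cases (i) we have found an admissible $\Lambda$ all of whose elements are pivots. The $\Lambda$-curves then form a subfunctor of the functor of $\overline L_{|\Lambda|}$. So $X(R)\to\overline L_{|\Lambda|}$ is a proper monomorphism, that is, a closed embedding. This gives (ii), and (ii) implies (iii).

Assume that (iii) holds and (i) does not. The ratios $g_{ij}=s_i/s_j$ are morphisms $X(R)\to\P^1$. They are nonzero rational functions with $g_{ij}g_{jh}=g_{ih}$.

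Every nonconstant morphism $g\colon X(R)\to\P^1$ lies in $K(x^\alpha)$ for some root $\alpha$. Indeed, $g^*\O(1)$ is globally generated of Iitaka dimension $1$. So its polytope is a segment, whose support function is linear on each Weyl chamber \cite[3.4]{Ful}. The hyperplane orthogonal to the segment then contains a wall, so the segment is parallel to a root $\alpha$. As $\alpha$ is primitive in $M(R)$, the quotient of two sections is a rational function of $x^\alpha$. We call $\pm\alpha$ the direction of $g$.

Every root $\alpha$ is the direction of some $g_{ij}$. To see this choose $S\ni\alpha$ and consider the line
\begin{equation}\label{eq:line}
L_\alpha=\{x^\beta=0\ \text{ for }\beta\in S\setminus\{\alpha\}\}\subseteq U_S.
\end{equation}
On it $x^\gamma$ is constant for all roots $\gamma\neq\pm\alpha$. If the direction $\pm\alpha$ did not occur, all $g_{ij}$ would be constant on $L_\alpha$. By remark \ref{rem:type} infinitely many fibres would be isomorphic.

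Now let $g_{ij}$ have direction $\pm\alpha$. Since other directions occur, there is an $h$ with $g_{jh}\notin K(x^\alpha)$, and then also $g_{ih}\notin K(x^\alpha)$. These two functions have directions different from $\pm\alpha$, so they have no zero or pole along a divisor $x^\alpha=c$ with $c\in K^*$. The same holds for $g_{ij}=g_{ih}/g_{jh}$, which is therefore a constant times a power of $x^\alpha$.

Let $\lambda_i\in M(R)$ be the exponent of the monomial $g_{i1}$. The nonzero differences $\lambda_i-\lambda_j$ span exactly the root lines. This contradicts lemma \ref{le:directions}.
\end{proof}

\section{The number of marked points}
\label{sec:min}

In this section we work over $\C$.

\begin{defi}
An $N$-pointed chain over $X(R)$ is {\sl effective} if its fibres over $T$ are irreducible with free marked points and its fibres over distinct closed points of $X(R)$ are not isomorphic. It is {\sl equivariant} if its pull-back by any $w\in W$ is isomorphic to it after renumbering the marked points.
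\end{defi}

The curves $\mathcal C_\Lambda$ have both properties by theorem \ref{thm:main} and proposition \ref{prop:strata}. For any effective chain the ratios $s_i/s_j$ are units on $T$. So they are constant multiples of $x^{\lambda_i-\lambda_j}$, for unique $\lambda_i\in M(R)_\Q$ with $\sum_i\lambda_i=0$. We call $\{\lambda_1,\ldots,\lambda_N\}$ the {\sl set of exponents}. It is $W$-stable if the chain is equivariant.

We fix a set of simple roots $S$. We say that $f\in E$ {\sl separates} a set $\Lambda\subset E$ if for each $\mu\in\Lambda$ the coefficients of $\mu-f$ in the basis $S$ are all $\geq0$ or all $\leq0$.

\begin{lemma}\label{le:sep}
Let $\Lambda$ be the set of exponents of an effective chain and let $\alpha\in S$. Then there are a vector $f$ separating $\Lambda$ and two elements of $\Lambda\cap(f+\Z\alpha)$ which differ by an odd multiple of $\alpha$.
\end{lemma}
\begin{proof}
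Pull the chain back to $A=\C[[x^\beta:\beta\in S]]$. By Hensel's lemma there are free sections $c_1,\ldots,c_m$, one through each component of the closed fibre. The bundle $\O(\sum c_i)$ is ample on the closed fibre and hence on all fibres. So every component of every geometric fibre meets some $c_i$.

The ratio $s_j/c_i$ or its inverse is an element of $A$, and it becomes a unit after inverting all $x^\beta$. As $A$ is factorial, $s_j/c_i$ is a unit times $x^{e_{ij}}$ with $e_{ij}\in\pm\langle S\rangle$. By (\ref{eq:cocycle}) the vector $f_i=\lambda_j-e_{ij}$ does not depend on $j$. It separates $\Lambda$.

The prime ideal $(x^\beta:\beta\neq\alpha)$ of $A$ lies over the generic point of the line $L_\alpha$ of (\ref{eq:line}). Suppose that $s_j$ and $s_h$ are free and of equal level over this point. They lie on the component of some $c_i$, so $\lambda_j,\lambda_h\in f_i+\Z\alpha$. On a dense open subset of $L_\alpha$ their ratio is a constant multiple of $x^{\lambda_j-\lambda_h}$. If all these differences were even multiples of $\alpha$, then by remark \ref{rem:type} the fibres over the points $x^\alpha=c$ and $x^\alpha=-c$ of $L_\alpha$ would be isomorphic for general $c$.
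\end{proof}

\begin{lemma}\label{le:line}
If $f\in E$ separates $\Lambda(\omega)$, $\alpha\in S$, and the line $f+\R\alpha$ meets $\Lambda(\omega)$, then this line contains a pivot.
\end{lemma}
\begin{proof}
The weights on the line form an unbroken $\alpha$-string. If $f$ lies in its convex hull, write $f=\lambda+c\alpha$ with $\lambda$ in the string and $0\leq c<1$. Let $\mu$ be a weight of the same height as $\lambda$. Then $\mu-f$ has height $\leq0$, so its coefficients are $\leq0$. The coefficients of $\mu-\lambda$ are therefore integers $<1$ with sum $0$. Hence $\mu=\lambda$, and $\lambda$ is a pivot by lemma \ref{le:pivot}.

Suppose that $f=\lambda+c\alpha$ with $c>0$, where $\lambda$ is the top of the string. For $\beta\in S\setminus\{\alpha\}$ the vector $\lambda+\beta-f=\beta-c\alpha$ has coefficients of both signs, so $\lambda+\beta$ is not a weight. Thus $\lambda$ is the highest weight, which is a pivot. If $f$ lies below the string, we find the lowest weight in the same way.
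\end{proof}

For the weights of an irreducible representation, the hypothesis of theorem \ref{thm:main} is therefore necessary.

\begin{prop}
The set $\Lambda(\omega)$ is the set of exponents of an effective chain over $X(R)$ if and only if it is admissible.
\end{prop}
\begin{proof}
If it is admissible, take $\mathcal C_{\Lambda(\omega)}$. Conversely, for each $\alpha\in S$ the two lemmas give an $\alpha$-string with at least two elements which contains a pivot.
\end{proof}

\begin{thm}\label{thm:min}
For an irreducible root system $R$, the least $N$ for which there is an effective equivariant $N$-pointed chain over $X(R)$ is as follows.
\[
\begin{array}{c|ccccccccc}
R&A_n&B_n\,(n\geq3)&C_n\,(n\geq2)&D_n\,(n\geq4)&G_2&F_4&E_6&E_7&E_8\\\hline
N&n+1&2n+1&2n&2n&6&24&27&127&241
\end{array}
\]
\end{thm}
\begin{proof}
These numbers are attained by the curves of sections \ref{sec:classical} and \ref{sec:exc}. Let $\Lambda$ be the set of exponents of an effective equivariant chain with fewer marked points. By lemma \ref{le:sep} it contains a nonzero $W$-orbit.

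The stabiliser of a dominant vector is generated by the simple reflections fixing it. Comparing the orders of these subgroups, the smallest nonzero orbits have $n+1$, $2n$, $2n$, $2n$, $6$, $24$, $27$, $56$, $240$ elements, in the order of the table. So only $B_n$, $E_7$ and $E_8$ remain. For $B_n$ and $E_8$ the smallest orbits are the multiples of $\{\pm u_i\}$ and of $R$ respectively. For $E_7$ the nonzero orbits with at most $126$ elements are the multiples of $W\omega_7$ and of $R$. This leaves three cases.

{\sl Type $B_n$ and $\Lambda=\{\pm au_i\}$.} Since $a(u_1-u_2)\in M(R)$, the number $a$ is an integer. The only nonzero differences parallel to the simple root $u_n$ are $\pm2au_n$. This contradicts lemma \ref{le:sep}.

{\sl Type $E_7$ or $E_8$ and $\Lambda=aR$, $a>0$.} Again $a\in\Z$, because a root is a difference of roots. Take $\alpha=\alpha_7$ for $E_7$ and $\alpha=\alpha_1$ for $E_8$, and let $f$ be as in lemma \ref{le:sep}. Then $f'=f/a$ separates $R$. It also separates $\{0\}$: if $f'$ has a negative coefficient, then $\beta-f'$ has nonnegative coefficients for every $\beta\in S$, and two choices of $\beta$ show that no coefficient of $f'$ is positive. By lemma \ref{le:line} the line $f'+\R\alpha$ contains a pivot of $R\cup\{0\}$.

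The nonzero pivots, listed in the proof of proposition \ref{prop:exc}, are orthogonal to $\alpha$. A line parallel to $\alpha$ through one of them contains no second root. So our line passes through $0$, and the two elements given by lemma \ref{le:sep} are $\pm a\alpha$. Their difference is an even multiple of $\alpha$, a contradiction.

{\sl Type $E_7$, and $\Lambda\setminus\{0\}$ is a union of sets $aW\omega_7$ with $a\in\Q_{>0}$.} Apply lemma \ref{le:sep} to $\alpha=\alpha_1$. The two resulting elements have the same orthogonal projection to $\alpha_1^\perp$. If roots have squared length $2$, the projection of an element of $aW\omega_7$ has squared length $\frac32a^2$ or $a^2$. Since $\sqrt{3/2}$ is irrational, both elements lie in the same set $aW\omega_7$. By lemma \ref{le:line}, some pivot of $W\omega_7=\Lambda(\omega_7)$ lies in an $\alpha_1$-string with two elements, so it is not orthogonal to $\alpha_1$.

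The $56$ weights occupy $28$ successive heights: five with one weight, four with two, ten with three, four with two and five with one. So the pivots are $\omega_7$, the four weights obtained from it by subtracting successively $\alpha_7,\alpha_6,\alpha_5,\alpha_4$, and the negatives of these five. All of them are orthogonal to $\alpha_1$, a contradiction.
\end{proof}

\end{document}
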